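\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\reach}{\mathit{reach}}
\newcommand{\vc}{\mathrm{vc}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cs}{\mathcal{S}}

\begin{document}

\title{\Large A Short Proof that the Temporal Cost is Hard to Approximate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{temporal cost} of a digraph is the least number of time-labels that must be placed on its arcs so that every reachability is realized by a path with strictly increasing labels. Mertzios, Michail, and Spirakis proved that this cost is APX-hard to compute when the \emph{age} of the labeling is bounded by the diameter, even if no directed cycle is longer than~2. We give a short proof of their theorem. Adding two nodes to the incidence graph of a graph $H$ produces a digraph whose temporal cost is exactly the vertex cover number of $H$ plus an explicit offset. This digraph is \emph{acyclic} and has \emph{diameter~2}, so the result is stronger than the original. Copying one of the two nodes gives a logarithmic lower bound on the approximation ratio.
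\end{abstract}

\section{Introduction}
\label{sec:intro}

In a \emph{temporal network}, each link can be used only at certain moments, which are recorded as integer labels on the link. Information travels along \emph{journeys}, that is, paths whose labels strictly increase. If every label has to be paid for, a designer faces the following problem: given a digraph $G$, use as few labels as possible so that there is a journey from $u$ to $w$ whenever there is a path from $u$ to $w$. Mertzios, Michail, and Spirakis~\cite{MMS19} introduced this problem and considered the tightest possible deadline, in which the labels span only $d(G)$ time steps, $d(G)$ being the diameter. The optimum is denoted by $\kappa(G,\reach,d(G))$. Their main complexity result~\cite[Theorem~8]{MMS19} is that computing it is APX-hard, even when the longest directed cycle of $G$ has length~2. In this work we give a simpler proof of that theorem.

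The idea can be seen on the four nodes of Figure~\ref{fig:idea}, where the diameter is 2. The arcs $(s,z)$, $(z,v)$, and $(v,e)$ have no detour, so each needs a label in any case. These three labels can take $s$ to $v$, as in Figure~\ref{fig:idea}(b). They cannot take $s$ to $e$ within two time steps. For that we must pay for the shortcut $(s,v)$. Once we have paid, the label of $(z,v)$ is free to move to time 1, and then $z$ reaches $e$ as well, as in Figure~\ref{fig:idea}(a). Now let $v$ range over the vertices of a graph and $e$ over its edges. The only real decision is which shortcuts to buy, and they must form a vertex cover.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,thick,
  nd/.style={circle,draw,inner sep=0pt,minimum size=6mm}]
\node[nd] (s) at (0,0) {$s$};
\node[nd] (z) at (1.3,1.1) {$z$};
\node[nd] (v) at (2.6,0) {$v$};
\node[nd] (e) at (4.4,0) {$e$};
\draw[->] (s) -- node[above left] {1} (z);
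\draw[->] (z) -- node[above right] {1} (v);
\draw[->] (s) -- node[below] {1} (v);
\draw[->] (v) -- node[above] {2} (e);
\node at (2.2,-1) {(a) $v$ is in the cover};
\begin{scope}[xshift=7cm]
\node[nd] (s2) at (0,0) {$s$};
\node[nd] (z2) at (1.3,1.1) {$z$};
\node[nd] (v2) at (2.6,0) {$v$};
\node[nd] (e2) at (4.4,0) {$e$};
\draw[->] (s2) -- node[above left] {1} (z2);
\draw[->] (z2) -- node[above right] {2} (v2);
\draw[->,dashed] (s2) -- (v2);
\draw[->] (v2) -- node[above] {2} (e2);
\node at (2.2,-1) {(b) $v$ is not in the cover};
\end{scope}
\end{tikzpicture}
\caption{The two ways of labeling the arcs at $v$. The dashed arc has no label.}
\label{fig:idea}
\end{figure}

\subsection{Related Work}
\label{subsec:rw}

\noindent\textbf{The Original Proof.} The model of~\cite{MMS19} extends that of Kempe, Kleinberg, and Kumar~\cite{KKK02} to several labels per edge. The hardness proof in~\cite{MMS19} reduces from Max-XOR(3). It uses a gadget with 28 nodes for each variable, glues gadgets together along the clauses, and obtains a digraph of diameter~9. An exchange argument then brings a labeling into a form that encodes a truth assignment. We know of no other proof for digraphs without long cycles.

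\smallskip
\noindent\textbf{Spanners and Undirected Graphs.} Reductions from Set Cover are standard for sparse spanners and for network design with bounded distances; see Kortsarz~\cite{Ko01} and Dodis and Khanna~\cite{DK99}. The closest work to ours is by Carnevale, D'Angelo, and Olsen~\cite{CDO25}, who prove logarithmic hardness for the undirected version of the problem with age and diameter~2. They extend the incidence graph of a set system by three connecting nodes and by many nodes adjacent to all the sets. Two ideas that we use are already present there: a node that must reach all elements in two steps selects a cover, and copying this node makes the cover dominate the cost (we need the latter only in \S\ref{subsec:log}). Their reduction does not give the theorem of~\cite{MMS19}, because replacing edges by antiparallel arcs creates long directed cycles. What we add is the switch of Figure~\ref{fig:idea}. It handles all remaining pairs with a single node, creates no cycle, and gives the optimum exactly, so that APX-hardness needs no copying.

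\smallskip
\noindent\textbf{Directed Acyclic Graphs.} Klobas, Mertzios, Molter, and Spirakis~\cite{KMMS24} proved NP-completeness for undirected graphs. Section~2.2 of their arXiv version also states that the problem is polynomial on directed acyclic graphs (DAGs), even with the age bounded by the diameter. Unless P${}={}$NP, this is incompatible with Theorem~\ref{thm:main} below, so we explain the discrepancy. Their algorithm layers the DAG by repeatedly removing its sources, and labels each arc of the transitive reduction by the layer of its head. The resulting age is the length of a \emph{longest} path, which their argument identifies with the diameter. The two can differ. For the DAG of Figure~\ref{fig:idea} the algorithm returns three labels with age~3, whereas the diameter is 2 and age~2 requires four labels. Their labeling remains optimal whenever the age bound is at least the length of a longest path.

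\subsection{Contribution}
\label{subsec:con}

In \S\ref{sec:prel} we fix the definitions. In \S\ref{subsec:apx} we prove the main theorem: computing $\kappa(G,\reach,d(G))$ is APX-hard on DAGs of diameter~2, and also on digraphs whose longest directed cycle has length exactly~2. The only outside result used is the APX-hardness of Vertex Cover on cubic graphs, from the same paper~\cite{AK00} that supplies the starting point of the original proof. The remaining sections are not needed for the main theorem. In \S\ref{subsec:log} we strengthen the bound to a logarithmic one. In \S\ref{sec:menger} we record a short derivation of the other principal result of~\cite{MMS19}, the temporal analogue of Menger's theorem. We close in \S\ref{sec:conc}.

\section{Preliminaries}
\label{sec:prel}

\subsection{Temporal Graphs}

We follow the notation of~\cite{MMS19}. A \emph{labeling} $\lambda$ of a digraph $G$ gives each arc $a$ a finite, possibly empty, set $\lambda(a)\subseteq\mathbb{N}$. We write $|\lambda|=\sum_a|\lambda(a)|$. The \emph{age} of $\lambda$ is $\lambda_{\max}-\lambda_{\min}+1$, where $\lambda_{\max}$ and $\lambda_{\min}$ are the largest and smallest labels used. A \emph{journey} is a simple directed path $a_1,\ldots,a_k$ together with labels $t_1<\cdots<t_k$ such that $t_i\in\lambda(a_i)$. In particular, the number of arcs of a journey is at most the age.

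A \emph{reachability} of $G$ is a pair $(u,w)$ of distinct nodes such that $G$ has a directed path from $u$ to $w$. The \emph{diameter} $d(G)$ is the largest distance from $u$ to $w$ over all reachabilities $(u,w)$. This is also its meaning in~\cite{MMS19}, where the hard instances are not strongly connected.

\begin{definition}
A labeling of $G$ is \emph{feasible} if its age is at most $d(G)$ and it has a journey from $u$ to $w$ for every reachability $(u,w)$. The \emph{temporal cost} $\kappa(G,\reach,d(G))$, abbreviated $\kappa(G)$, is the minimum of $|\lambda|$ over all feasible labelings $\lambda$.
\end{definition}

\subsection{Further Definitions}

A \emph{vertex cover} of an undirected graph $H$ is a set of vertices meeting every edge, and $\vc(H)$ is the least size of one. An \emph{L-reduction}~\cite{PY91} between minimization problems, with constants $a$ and $b$, consists of two polynomial-time maps. The first takes an instance $I$ to an instance $I'$ with $\OPT(I')\le a\cdot\OPT(I)$. The second takes a solution of $I'$ of cost $\OPT(I')+x$ to a solution of $I$ of cost at most $\OPT(I)+bx$. Such a reduction turns a $(1+\varepsilon)$-approximation for $I'$ into a $(1+ab\varepsilon)$-approximation for $I$, and it transfers APX-hardness.

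\section{Computing the Cost}
\label{sec:cost}

\subsection{Hardness of Approximation}
\label{subsec:apx}

We start from the following known result.

\begin{lemma}[\cite{AK00}]
\label{lem:vc}
Minimum Vertex Cover is APX-hard on cubic (i.e.~3-regular) graphs.
\end{lemma}

Let $H=(V,E)$ be an undirected graph with $n$ vertices and $m\ge1$ edges. The digraph $G_H$ has node set $\{s,z\}\cup V\cup E$, where $s$ and $z$ are new, and the following arcs:
\begin{itemize}
\item the \emph{forced} arcs $(s,z)$, $(z,v)$ for $v\in V$, and $(v,e)$ for $v\in e\in E$;
\item the \emph{shortcuts} $(s,v)$ for $v\in V$.
\end{itemize}
There are $f=1+n+2m$ forced arcs, and each of them is the only path from its tail to its head. All arcs go forward in the order $s,z,V,E$, so $G_H$ is a DAG. Its reachabilities are its arcs and the pairs $(s,e)$ and $(z,e)$ with $e\in E$. These pairs are at distance~2, so $d(G_H)=2$.

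\begin{theorem}
\label{thm:exact}
We have $\kappa(G_H)=f+\vc(H)$. Moreover, every feasible labeling $\lambda$ of $G_H$ yields in polynomial time a vertex cover of $H$ of size at most $|\lambda|-f$.
\end{theorem}

\begin{proof}
($\le$) Let $C$ be a vertex cover of $H$. Use the $f+|C|$ labels of Figure~\ref{fig:idea}:
\begin{equation}
\label{eq:labels}
\lambda(s,z)=\{1\},\qquad \lambda(v,e)=\{2\},\qquad
\begin{cases}
\lambda(z,v)=\{1\},\ \ \lambda(s,v)=\{1\} & \text{if } v\in C,\\
\lambda(z,v)=\{2\},\ \ \lambda(s,v)=\emptyset & \text{if } v\notin C.
\end{cases}
\end{equation}
A labeled arc is a journey by itself. An unlabeled arc is a shortcut $(s,v)$ with $v\notin C$, and then $s\to z\to v$ is a journey. Finally, each $e\in E$ has an endpoint $v\in C$, and both $s\to v\to e$ and $z\to v\to e$ are journeys. The age is 2, so $\lambda$ is feasible.

($\ge$) Let $\lambda$ be feasible and put $C=\{v\in V:\lambda(s,v)\ne\emptyset\}$. Every forced arc has a label, so $|\lambda|\ge f+|C|$. For each $e\in E$ there is a journey from $s$ to $e$, and it has at most two arcs. It is therefore $s\to v\to e$ for some $v\in e$, and this $v$ lies in $C$. Hence $C$ is a vertex cover.
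\end{proof}

The main theorem follows by comparing $f$ with $\vc(H)$.

\begin{theorem}[Hardness of the Temporal Cost]
\label{thm:main}
Computing $\kappa(G,\reach,d(G))$ is APX-hard on DAGs of diameter~2. It is also APX-hard on digraphs of diameter~2 whose longest directed cycle has length exactly~2.
\end{theorem}

\begin{proof}
Let $H$ be cubic. Then $n\ge4$, $m=3n/2$, and $\vc(H)\ge m/3=n/2$. Thus $f=4n+1\le 5n\le10\,\vc(H)$. By Theorem~\ref{thm:exact}, $\kappa(G_H)\le 11\,\vc(H)$, and every feasible $\lambda$ yields a vertex cover $C$ with
\[
|C|-\vc(H)\le|\lambda|-\kappa(G_H).
\]
This is an L-reduction with $a=11$ and $b=1$, so Lemma~\ref{lem:vc} gives the first claim.

For the second claim, add two nodes $p,q$ and the arcs $(s,p)$, $(p,q)$, $(q,p)$. Each new arc is the only simple path from its tail to its head, and none lies on a path between old nodes. The only other new reachability is $(s,q)$, so the diameter is still 2, and the labels $1,2,2$ on the three arcs serve all new reachabilities. Hence the same argument applies with $f=4n+4\le5n$.
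\end{proof}

\subsection{A Logarithmic Lower Bound}
\label{subsec:log}

An instance of Set Cover is a family $\cs$ of sets with nonempty union $U$, and we seek a smallest subfamily with union $U$. Let $N=|\cs|+\sum_{S\in\cs}|S|$ be the size of the instance. We use a weak form of a theorem of Dinur and Steurer.

\begin{lemma}[\cite{DS14}]
\label{lem:sc}
There is a constant $\gamma>0$ such that, unless P${}={}$NP, no polynomial-time algorithm approximates Set Cover within a factor $\gamma\ln N$ for all large $N$.
\end{lemma}

\begin{theorem}
\label{thm:log}
There is a constant $\delta>0$ such that, unless P${}={}$NP, no polynomial-time algorithm finds a feasible labeling of cost at most $\delta\ln|V(G)|\cdot\kappa(G)$ for all large DAGs $G$ of diameter~2.
\end{theorem}

\begin{proof}
Repeat the construction with $\cs$ in place of $V$ and $U$ in place of $E$, with an arc $(S,u)$ whenever $u\in S$. Replace $s$ by $N$ copies $s_1,\ldots,s_N$, each having arcs to $z$ and to all $S\in\cs$. The result is a DAG $G$ of diameter~2 with $2N$ forced arcs and at most $2N+1$ nodes.

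No copy of $s$ reaches another, so the proof of Theorem~\ref{thm:exact} applies to each copy separately. For a cover $C$, the rule~\eqref{eq:labels} gives a feasible labeling with $2N+N|C|$ labels. Conversely, a feasible $\lambda$ labels all forced arcs, and each family $\{S:\lambda(s_i,S)\ne\emptyset\}$ is a cover. The smallest of these covers, $C$, satisfies $|\lambda|\ge2N+N|C|$. Hence $\kappa(G)=N(\OPT+2)$, where $\OPT\ge1$ is the least size of a cover, and $|\lambda|\le\rho\,\kappa(G)$ implies $|C|\le\rho(\OPT+2)\le3\rho\,\OPT$. Since $|V(G)|\le N^2$ for $N\ge3$, Lemma~\ref{lem:sc} gives the claim with $\delta=\gamma/6$.
\end{proof}

\section{The Temporal Analogue of Menger's Theorem}
\label{sec:menger}

A journey has \emph{departure time} $(u,t)$ if it leaves node $u$ using label $t$. Journeys are \emph{out-disjoint} if no two share a departure time. A set of pairs $(u,t)$ \emph{separates} $s$ from $v$ if it contains a departure time of every journey from $s$ to $v$. An undirected edge is read as two antiparallel arcs with the same labels.

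The proof in~\cite{MMS19} applies the max-flow min-cut theorem to a time-expanded network with auxiliary nodes and two kinds of capacities, and then normalizes a minimum cut. Both complications disappear if the departure times themselves are the nodes. This is a routine variant of time expansion, and we claim no novelty for the idea. We use the classical theorem of Menger in the following form (see~\cite{Go00}). For node sets $A$ and $B$ of a finite digraph, the maximum number of node-disjoint paths from $A$ to $B$ equals the minimum size of a node set meeting all such paths. Here a single node counts as a path.

\begin{theorem}[{\cite[Theorem~3]{MMS19}}]
For distinct nodes $s$ and $v$ of a temporal graph, the maximum number of out-disjoint journeys from $s$ to $v$ equals the minimum number of departure times that separate $s$ from $v$.
\end{theorem}

\begin{proof}
Let $T$ be the set of labels used. Let $D$ be the digraph on $V(G)\times T$ with an arc from $(u,t)$ to $(w,t')$ whenever $t\in\lambda(u,w)$ and $t<t'$. Put $A=\{s\}\times T$ and $B=\{(u,t):t\in\lambda(u,v)\}$.

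The departure times of a journey from $s$ to $v$ form a path from $A$ to $B$ in $D$. Conversely, a path $(u_1,t_1),\ldots,(u_k,t_k)$ from $A$ to $B$ gives a walk $s=u_1,\ldots,u_k,v$ with increasing labels $t_1,\ldots,t_k$. Deleting closed subwalks leaves a journey from $s$ to $v$ whose departure times all lie on that path. So the maximum number of out-disjoint journeys equals the maximum number of node-disjoint paths from $A$ to $B$, and a set separates $s$ from $v$ exactly when it meets all these paths. Menger's theorem for $D$ completes the proof.
\end{proof}

\section{Conclusions and Further Research}
\label{sec:conc}

The temporal cost is hard to approximate without any directed cycles and at the smallest possible diameter: when $d(G)=1$, the optimum is simply one label on each arc. The labelings~\eqref{eq:labels} put at most one label on an arc, so the hardness does not depend on allowing several. Our nodes $s$ and $z$ have large degree. The theorem of~\cite{MMS19} makes no claim about degrees, but the instances in its proof do have bounded degree, and it would be interesting to obtain this extra feature from an equally short reduction. Another question is how well the cost of a DAG can be approximated when the age bound lies strictly between the diameter and the length of a longest path.

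\begin{thebibliography}{10}

\bibitem{AK00}
P.~Alimonti and V.~Kann.
Some APX-completeness results for cubic graphs.
\emph{Theoretical Computer Science}, 237:123--134, 2000. Preliminary version in CIAC 1997.

\bibitem{CDO25}
D.~Carnevale, G.~D'Angelo, and M.~Olsen.
Approximating optimal labelings for temporal connectivity.
arXiv:2504.16837, 2025.

\bibitem{DS14}
I.~Dinur and D.~Steurer.
Analytical approach to parallel repetition.
In \emph{Proc.\ STOC}, pages 624--633, 2014.

\bibitem{DK99}
Y.~Dodis and S.~Khanna.
Designing networks with bounded pairwise distance.
In \emph{Proc.\ STOC}, pages 750--759, 1999.

\bibitem{Go00}
F.~G\"oring.
Short proof of Menger's theorem.
\emph{Discrete Mathematics}, 219:295--296, 2000.

\bibitem{KKK02}
D.~Kempe, J.~Kleinberg, and A.~Kumar.
Connectivity and inference problems for temporal networks.
\emph{Journal of Computer and System Sciences}, 64:820--842, 2002.

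\bibitem{KMMS24}
N.~Klobas, G.~B. Mertzios, H.~Molter, and P.~G. Spirakis.
The complexity of computing optimum labelings for temporal connectivity.
\emph{Journal of Computer and System Sciences}, 146:103564, 2024. arXiv:2202.05880.

\bibitem{Ko01}
G.~Kortsarz.
On the hardness of approximating spanners.
\emph{Algorithmica}, 30:432--450, 2001.

\bibitem{MMS19}
G.~B. Mertzios, O.~Michail, and P.~G. Spirakis.
Temporal network optimization subject to connectivity constraints.
\emph{Algorithmica}, 81:1416--1449, 2019. Theorem numbers refer to arXiv:1502.04382.

\bibitem{PY91}
C.~H. Papadimitriou and M.~Yannakakis.
Optimization, approximation, and complexity classes.
\emph{Journal of Computer and System Sciences}, 43:425--440, 1991.

\end{thebibliography}

\end{document}
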